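\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathbb H^n}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\M}{\mathfrak M}
\newcommand{\Mf}{\mathfrak M_{\mathrm{full}}}
\newcommand{\Ml}{\mathfrak M_{\mathrm{lac}}}
\newcommand{\Mloc}{\mathfrak M_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jt}{\langle\tau\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Bilinear spherical maximal functions]{Bilinear spherical maximal functions on the Heisenberg group via a Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Ghosh and Singh on the bilinear Nevo--Thangavelu means on $\Ha$. Their sharp bound for the full maximal operator is obtained from one Gaussian integral and one Calder\'on--Zygmund decomposition, and the same two steps treat the lacunary operator. No linear spherical maximal theorem, ergodic theorem, Littlewood--Paley theory or multilinear interpolation theorem is needed. The argument also covers the full operator on $\mathbb H^1$. For $n\ge2$ it gives the single-scale bound for all $p_1,p_2\ge1$ and the lacunary bound for all $p_1,p_2>1$.
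\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Stein \cite{Stein} and Bourgain \cite{Bourgain}, the spherical maximal function on $\R^n$, $n\ge2$, is bounded on $L^p$ exactly when $p>n/(n-1)$. If only dyadic radii are allowed, every $p>1$ is admissible, as was shown by C.~Calder\'on \cite{Cal} and Coifman--Weiss \cite{CW}. Ghosh and Singh \cite{GS} recently established bilinear versions of these results on the Heisenberg group. Their proofs draw on a substantial part of the linear theory. The purpose of this article is to show that none of that theory is required. We begin with the definitions.

\medskip
\noindent\textit{The bilinear Nevo--Thangavelu maximal function.}
Write $\omega(z,w)=\Im(z\cdot\bar w)$ for $z,w\in\Cn$. The Heisenberg group $\Ha$ is $\Cn\times\R$ with Lebesgue measure and the product
\[
(z,t)\cdot(w,s)=\big(z+w,\ t+s+\tfrac12\omega(z,w)\big).
\]
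We identify $w\in\Cn$ with $(w,0)\in\Ha$, so that $w^{-1}=-w$. Let $\sigma$ be the normalized surface measure on $S^{4n-1}\subset\Cn\times\Cn$, and set
\[
\Sp_r(f,g)(x)=\int_{S^{4n-1}}f(x\cdot rw_1)\,g(x\cdot rw_2)\,d\sigma(w_1,w_2),\qquad r>0.
\]
Since $\sigma$ is even, these are the means of \cite{GS}. For $E\subset(0,\infty)$ put $\M_E(f,g)=\sup_{r\in E}|\Sp_r(f,g)|$. The choices $E=(0,\infty)$, $E=\{2^\ell:\ell\in\Z\}$ and $E=[1,2]$ give the operators $\Mf$, $\Ml$ and $\Mloc$. Throughout, the exponent $p$ is determined by
\[
\frac1p=\frac1{p_1}+\frac1{p_2}.
\]
The first result concerns one radius.

\begin{theorem}\label{single}
Let $n\ge2$ and $1\le p_1,p_2\le\infty$. Then, with a constant independent of $r>0$,
\[
\|\Sp_r(f,g)\|_{L^p(\Ha)}\le C\|f\|_{L^{p_1}(\Ha)}\|g\|_{L^{p_2}(\Ha)}.
\]
\end{theorem}

This is \cite[Theorem 1.1]{GS} without the restriction $\frac1p<2-\frac1{2n+1}$ imposed there. The Euclidean $L^1\times L^1\to L^{1/2}$ bound is due to Iosevich, Palsson and Sovine \cite{IPS}.

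For the full Euclidean bilinear maximal operator, the sharp range was found by Jeong and Lee \cite{JL}. They sliced the sphere and dominated the operator by the product of the Hardy--Littlewood and the spherical maximal functions. The Heisenberg analogue of their result is the main theorem.

\begin{theorem}\label{full}
Let $n\ge1$, $1<p_1,p_2\le\infty$ and $\frac1p<2-\frac1{2n}$. Then
\begin{equation}\label{eq:full}
\|\Mf(f,g)\|_{L^p(\Ha)}\le C\|f\|_{L^{p_1}(\Ha)}\|g\|_{L^{p_2}(\Ha)}.
\end{equation}
\end{theorem}

For $n\ge2$ this is exactly \cite[Theorem 1.2]{GS}, including the two boundary segments. The proof there slices the sphere and then invokes Hopf's maximal ergodic theorem, bilinear interpolation, and the optimal bound for the linear Nevo--Thangavelu maximal function. The last of these carries the difficulty, and the proof below does without it. The condition on $p$ cannot be relaxed.

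\begin{prop}\label{sharp}
Let $n\ge1$ and $1\le p_1,p_2\le\infty$. If \eqref{eq:full} holds, then $\frac1p<2-\frac1{2n}$.
\end{prop}

The non-strict inequality follows from \cite[Proposition 1.3]{GS}. We turn to dyadic radii, where the Euclidean result is due to Borges and Foster \cite{BF}.

\begin{theorem}\label{lac}
Let $n\ge2$ and $1<p_1,p_2\le\infty$. Then
\[
\|\Ml(f,g)\|_{L^p(\Ha)}\le C\|f\|_{L^{p_1}(\Ha)}\|g\|_{L^{p_2}(\Ha)}.
\]
\end{theorem}

In \cite[Theorem 1.5]{GS} this is proved for $\frac1p<2-\frac1{2n+1}$. That proof uses the curvature condition and the Littlewood--Paley theory of \cite{GHW}, an iterated $T^*T$ argument, and a vector-valued bootstrap. Here Theorem~\ref{lac} is an immediate consequence of Theorem~\ref{single} and the proof of Theorem~\ref{full}. Extensions of the results of \cite{GS} to other surfaces appear in \cite{BGR,GS2}.

Let us recall the linear results that are being avoided. With $d\theta$ the normalized measure on $S^{2n-1}$, let
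\[
A_rf(x)=\int_{S^{2n-1}}f(x\cdot r\theta)\,d\theta .
\]
The operator $\sup_{r>0}|A_rf|$ was introduced by Nevo and Thangavelu \cite{NeT}. Its boundedness for $p>\frac{2n}{2n-1}$, $n\ge2$, was proved by M\"uller and Seeger \cite{MS} using Fourier integral operators with fold singularities, and by Narayanan and Thangavelu \cite{NaT} using spectral methods. See \cite{RSS,Kim} for later approaches through oscillatory integrals, and the recent preprint \cite{H1} for $n=1$.

\medskip
\noindent\textit{Key ideas in proofs.}
\begin{itemize}
\item As a function of $r^2$, the mean $\Sp_r(f,g)(x)$ is, up to a weight, a convolution on the line. Its Fourier transform is a product $T_\tau f(x)\,T_\tau g(x)$, where $T_\tau$ integrates against a complex Gaussian on $\Cn$. The $L^2$ bound for $T_\tau$ is an explicit Gaussian integral, and it is the only oscillatory estimate we need. The representation of spheres by complex Gaussians is borrowed from the circle method, as in Magyar--Stein--Wainger \cite{MSW}. The underlying non-degeneracy, that of a scalar plus a skew-symmetric matrix, is also the one exploited in \cite{MS,RSS,Kim}.

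\item One Calder\'on--Zygmund decomposition passes from radii in a set $E\subset[1,2]$ to radii in $\bigcup_\ell2^\ell E$. Its pieces have essentially disjoint supports, so the scales can be summed without square functions. Combining such a decomposition with a single-scale smoothing estimate is a known idea: see Christ \cite{Christ}, Lacey \cite{Lacey}, and \cite{BFOPZ,BFO} in the Euclidean bilinear setting. The version given here needs no dyadic cubes and yields the strong type directly.

\item For Theorem~\ref{single} we use, as does \cite{GS}, the density of $w_1^{-1}\cdot w_2$ and the localization argument of Kenig and Stein \cite{KS}. The difference is that we localize at the scale $|w_1-w_2|$ instead of scale one. This more than compensates for the singularity of the density.
\end{itemize}

\subsection*{Notation}
We write $\|f\|_q$ for the norm in $L^q(\Ha)$, $q'$ for the conjugate exponent, and $\jt=(1+\tau^2)^{1/2}$. The real inner product on $\Cn$ is $\langle z,w\rangle=\Re(z\cdot\bar w)$, so that $\omega(z,w)=\langle-iz,w\rangle$. Constants implied by $\lesssim$ depend only on $n$ and the exponents, and $c_n>0$ may change from line to line. The class of bounded, compactly supported Borel functions on $\Ha$ is denoted by $\mathcal B$. By positivity and monotone convergence, it is enough to prove the three theorems for non-negative $f,g\in\mathcal B$.

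\section{Preliminaries}

The dilations $\delta_r(z,t)=(rz,r^2t)$ are automorphisms of $\Ha$ which multiply measure by $r^Q$, where $Q=2n+2$, and
\begin{equation}\label{scaling}
\Sp_{rR}(f,g)\circ\delta_R=\Sp_r(f\circ\delta_R,\,g\circ\delta_R).
\end{equation}
We normalize the Kor\'anyi norm as $|(z,t)|=(|z|^4+16t^2)^{1/4}$, so that $|x^{-1}\cdot y|$ is a metric \cite{Cygan}. Its open balls are denoted by $B(x,\eps)$. Put
\[
P_\eps f(x)=\frac1{|B(0,\eps)|}\int_{B(0,\eps)}f(x\cdot y)\,dy,\qquad
\Delta_\eps f=f-P_\eps f,\qquad M_{\mathrm{HL}}f=\sup_{\eps>0}P_\eps|f|.
\]
The operator $\Delta_\eps$ preserves $\mathcal B$ and has norm at most $2$ on $L^q$ for $q\ge1$.

Besides Plancherel's theorem and Schur's test, we use two classical results. The first is the Hardy--Littlewood maximal theorem on $\R$ and on $\Ha$, together with Lebesgue's differentiation theorem. The second is the linear Riesz--Thorin theorem for mixed norms \cite{BP}: if $\nu$ is a $\sigma$-finite measure, a linear operator which is bounded from $L^1$ to $L^1(L^\infty(\nu))$ and from $L^2$ to $L^2(L^2(\nu))$ is bounded from $L^a$ to $L^a(L^{a'}(\nu))$ for $1<a<2$.

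\medskip
\noindent\textit{Slicing.}
Let $f,g\in\mathcal B$. Parametrizing $S^{4n-1}$ by $(s\theta_1,\sqrt{1-s^2}\,\theta_2)$, with $0<s<1$ and $\theta_1,\theta_2\in S^{2n-1}$, gives the formula used in \cite{JL,GS}:
\begin{equation}\label{slice}
\Sp_r(f,g)(x)=c_n\int_0^1s^{2n-1}(1-s^2)^{n-1}A_{rs}f(x)\,A_{r\sqrt{1-s^2}}\,g(x)\,ds.
\end{equation}
Let $F_x(u)=u^{n-1}e^{-\pi u}A_{\sqrt u}f(x)$ for $u>0$ and $F_x(u)=0$ for $u\le0$. Define $G_x$ from $g$ in the same way. The substitution $u=r^2s^2$ turns \eqref{slice} into
\begin{equation}\label{conv}
\Sp_r(f,g)(x)=c_n\,r^{2-4n}e^{\pi r^2}\,(F_x*G_x)(r^2),
\end{equation}
where the convolution is on $\R$. Since $F_x,G_x\in L^1(\R)\cap L^2(\R)$, the right side is continuous in $r$. In particular, every $\M_E(f,g)$ is measurable.

\medskip
\noindent\textit{Uniform averages.}
When one of the two functions is bounded, it suffices to consider
\[
\Lambda f(x)=\sup_{r>0}\frac1r\int_0^rA_s|f|(x)\,ds,
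\]
which is handled by the method of rotations of Calder\'on and Zygmund.

\begin{lemma}\label{rot}
The operator $\Lambda$ is bounded on $L^q(\Ha)$ for $1<q\le\infty$. Moreover, for $f,g\in\mathcal B$,
\begin{equation}\label{bounded}
\Mf(f,g)\lesssim\min\{\|g\|_\infty\,\Lambda f,\ \|f\|_\infty\,\Lambda g\}\quad\text{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
We have $\Lambda f\le\int M_\theta f\,d\theta$, where $M_\theta f(x)=\sup_{r>0}\frac1r\int_0^r|f(x\cdot s\theta)|\,ds$. For fixed $\theta$, write $x=(v,t)\cdot u\theta$ with $\langle v,\theta\rangle=0$ and $t,u\in\R$. These coordinates preserve measure, and in them $M_\theta$ is the one-sided Hardy--Littlewood operator in the variable $u$. Minkowski's inequality gives the first claim.

By \eqref{slice}, $\Mf(f,g)\lesssim(\sup|g|)\,\Lambda f$ everywhere, and symmetrically in $f$ and $g$. Hence changing $f$ or $g$ on a null set changes $\Mf(f,g)$ only on a null set, and \eqref{bounded} follows.
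\end{proof}

\section{Single scale estimates}

This section is not needed for Theorem~\ref{full}. By \eqref{scaling} we may take $r=1$, and we write $\Sp=\Sp_1$.

\begin{proof}[Proof of Theorem~\ref{single}]
Let $f,g\ge0$. The main case is $p_1=p_2=1$.

We first bound the density of $w_1^{-1}\cdot w_2$ under $\sigma$ (compare \cite[Section 3]{GS}). The rotation $\xi=(w_1+w_2)/\sqrt2$, $\zeta=(w_2-w_1)/\sqrt2$ preserves $\sigma$, and
\[
w_1^{-1}\cdot w_2=\big(\sqrt2\,\zeta,\ \tfrac12|\zeta|s\big),\qquad s=\langle\xi,-i\zeta/|\zeta|\rangle .
\]
Given $\zeta$, the distribution of $\xi$ is rotation invariant. So $(\zeta,s)$ is distributed like $2n+1$ real coordinates of a point of $S^{4n-1}$. Its density is therefore $c_n(1-|\zeta|^2-s^2)_+^{n-3/2}$, which is bounded since $n\ge2$. Consequently $(z,t)=w_1^{-1}\cdot w_2$ satisfies $|t|\le|z|\le2$ and has density $O(|z|^{-1})$.

Write $\Sp=\sum_\eta\Sp^\eta$, where $\eta=2,1,\frac12,\dots$ and $\Sp^\eta$ is the part of the integral with $\eta/2<|w_1-w_2|\le\eta$. Replacing $x$ by $x\cdot w_1^{-1}$ and using the density bound, we get
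\begin{equation}\label{L1}
\|\Sp^\eta(f,g)\|_1\lesssim\eta^{-1}\|f\|_1\|g\|_1.
\end{equation}

Fix $\eta$ and let $U=U^{-1}=\{(z,t):|z|\le\eta,\ |t|\le\eta\}$. On the product set $U^4$ we have $|z|,|t|\lesssim\eta$, so $|U^4|\lesssim|U|$. Choose a maximal family of disjoint translates $y_iU$. The sets $y_iU^2$ cover $\Ha$. The sets $y_iU^3$ have bounded overlap, because $x\in y_iU^3$ implies $y_iU\subset xU^4$. Put $f_i=f\chi_{y_iU^2}$ and $g_i=g\chi_{y_iU^3}$. As $w_1^{-1}\cdot w_2\in U$ in the integral defining $\Sp^\eta$,
\[
\Sp^\eta(f,g)\le\sum_i\Sp^\eta(f_i,g_i).
\]
In that integral we also have $\big||w_1|-2^{-1/2}\big|\le\eta$, since $2^{-1/2}$ lies between $|w_1|$ and $|w_2|$. If the $i$th term is non-zero at $x$, then $y_i^{-1}\cdot x\in U^2\cdot w_1^{-1}$ for some such $w_1$. Thus $y_i^{-1}\cdot x$ lies in
\[
\big\{(z,t):\big||z|-2^{-1/2}\big|\le3\eta,\ |t|\le C\eta\big\},
\]
a set of measure $O(\eta^2)$. By \eqref{L1} and two applications of the Cauchy--Schwarz inequality,
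\[
\int\Sp^\eta(f,g)^{1/2}\lesssim\sum_i\big(\eta^2\cdot\eta^{-1}\|f_i\|_1\|g_i\|_1\big)^{1/2}\lesssim\eta^{1/2}\|f\|_1^{1/2}\|g\|_1^{1/2}.
\]
Summing in $\eta$ gives $\|\Sp(f,g)\|_{1/2}\lesssim\|f\|_1\|g\|_1$.

For the other exponents we may assume $p_1\le p_2$. The case $p_2=\infty$ is Minkowski's inequality. If $p_2<\infty$, H\"older's inequality for $\sigma$ gives
\[
\Sp(f,g)\le\Sp(f^{p_1},g^{p_2})^{1/p_2}\,\Sp(f^{p_1},1)^{1/p_1-1/p_2}.
\]
H\"older's inequality on $\Ha$ then gives
\[
\|\Sp(f,g)\|_p\le\|\Sp(f^{p_1},g^{p_2})\|_{1/2}^{1/p_2}\,\|f^{p_1}\|_1^{1/p_1-1/p_2}\lesssim\|f\|_{p_1}\|g\|_{p_2}.\qedhere
\]
\end{proof}

\section{Full maximal function}

In this section $n\ge1$. We first treat radii in $[1,2]$ and then sum over the scales.

\subsection{The local maximal function}
For $\tau\in\R$ define
\[
T_\tau f(x)=\int_{\Cn}f(x\cdot w)\,k_\tau(w)\,dw,\qquad k_\tau(w)=e^{-\pi(1+i\tau)|w|^2}.
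\]
In polar coordinates, $T_\tau f(x)=c_n\int F_x(u)e^{-\pi i\tau u}\,du$. Fourier inversion in \eqref{conv} therefore yields, for $f,g\in\mathcal B$ and all $x$,
\begin{equation}\label{key}
\Mloc(f,g)(x)\lesssim\int_\R|T_\tau f(x)|\,|T_\tau g(x)|\,d\tau .
\end{equation}

\begin{lemma}\label{gauss}
For $\tau\in\R$ and $0<\eps\le1$,
\[
\|T_\tau f\|_2\le\jt^{-n}\|f\|_2,\qquad
\|T_\tau\Delta_\eps f\|_2\lesssim\eps^{1/5}\jt^{-3/5}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Let $f^\lambda(z)=\int f(z,t)e^{-2\pi i\lambda t}\,dt$. Then $(T_\tau f)^\lambda=Kf^\lambda$, where
\begin{equation}\label{fibre}
K\varphi(z)=\int_{\Cn}\varphi(z+w)\,e^{\pi i\lambda\omega(z,w)}\,k_\tau(w)\,dw .
\end{equation}
By Plancherel's theorem in $t$, it is enough to prove bounds on $L^2(\Cn)$ which are uniform in $\lambda$. Put $D=(1+\tau^2+\lambda^2/4)^{1/2}\ge\jt$. With $h=z_1-z_2$, the kernel of $KK^*$ at $(z_1,z_2)$ is
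\[
\int_{\Cn}k_\tau(v-z_1)\,\overline{k_\tau(v-z_2)}\,e^{\pi i\lambda\omega(h,v)}\,dv .
\]
Substituting $v=u+(z_1+z_2)/2$, we find that its modulus is
\[
e^{-\pi|h|^2/2}\,\Big|\int_{\Cn}e^{-2\pi|u|^2}e^{2\pi i\langle(\tau-i\lambda/2)h,\,u\rangle}\,du\Big|=2^{-n}e^{-\pi D^2|h|^2/2}.
\]
The integral of this in $h$ is $D^{-2n}$. By Schur's test $\|K\|\le D^{-n}$, which proves the first bound.

For the second, let $R_yf(x)=f(x\cdot y)$, where $y=(v,s)$ and $|y|\le\eps$. Then $(T_\tau R_yf)^\lambda=K_yf^\lambda$, where $K_y$ is given by \eqref{fibre} with $k_\tau(w)$ replaced by
\[
k_\tau(w-v)\,e^{2\pi i\lambda(s+\omega(w,v)/2)}.
\]
The $L^1(\Cn)$ distance from this function to $k_\tau$ is at most $|v|\,\|\nabla k_\tau\|_{L^1(\Cn)}+C|\lambda|(|s|+|v|)\lesssim\eps D$. So $\|K-K_y\|\lesssim\eps D$. Also $\|K_y\|\le D^{-n}$, since $f^\lambda\mapsto(R_yf)^\lambda$ is a translation followed by a modulation. Hence
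\[
\|K-K_y\|\lesssim(\eps D)^{1/5}(D^{-n})^{4/5}\le\eps^{1/5}\jt^{-3/5}.
\]
It remains to note that $\Delta_\eps f$ is the average of $f-R_yf$ over $y\in B(0,\eps)$.
\end{proof}

\begin{prop}\label{local}
Let $f,g\in\mathcal B$.
\begin{enumerate}
\item[(i)] For $0<\eps_1,\eps_2\le1$ we have
$\|\Mloc(\Delta_{\eps_1}f,\Delta_{\eps_2}g)\|_1\lesssim(\eps_1\eps_2)^{1/5}\|f\|_2\|g\|_2$.
\item[(ii)] If $1<a_1,a_2<2$ and $\frac1a=\frac1{a_1}+\frac1{a_2}<2-\frac1{2n}$, then
$\|\Mloc(f,g)\|_a\lesssim\|f\|_{a_1}\|g\|_{a_2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from \eqref{key}, the Cauchy--Schwarz inequality in $x$ and Lemma~\ref{gauss}, since $\jt^{-6/5}$ is integrable.

For (ii), put $\kappa=1/a_1'+1/a_2'$, so that $\frac1{2n}<\kappa<1$. Choose $\beta$ with $\frac1\kappa-1<\beta<2n-1$, and let $d\nu=\jt^\beta d\tau$. Consider the linear map $f\mapsto(T_\tau f(x))_{x,\tau}$. It is bounded from $L^1$ to $L^1(L^\infty(\nu))$, because $|T_\tau f|\le T_0|f|$. It is bounded from $L^2$ to $L^2(L^2(\nu))$ by Lemma~\ref{gauss}, because $\beta-2n<-1$. By the Riesz--Thorin theorem it is bounded from $L^{a_i}$ to $L^{a_i}(L^{a_i'}(\nu))$ for $i=1,2$. H\"older's inequality in \eqref{key} gives
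\[
\Mloc(f,g)(x)\lesssim\|T_\tau f(x)\|_{L^{a_1'}(\nu)}\,\|T_\tau g(x)\|_{L^{a_2'}(\nu)}\Big(\int_\R\jt^{-\beta\kappa/(1-\kappa)}\,d\tau\Big)^{1-\kappa}.
\]
The last integral is finite since $\beta>\frac1\kappa-1$. H\"older's inequality in $x$ finishes the proof.
\end{proof}

\subsection{From one scale to all scales}

\begin{prop}\label{global}
Let $\emptyset\ne E\subset[1,2]$, $1\le a_1,a_2\le2$ and $\frac1a=\frac1{a_1}+\frac1{a_2}$. Suppose that
\begin{equation}\label{hyp}
\|\M_E(f,g)\|_a\lesssim\|f\|_{a_1}\|g\|_{a_2},\qquad f,g\in\mathcal B .
\end{equation}
Then $\M=\sup_{\ell\in\Z}\M_{2^\ell E}$ satisfies $\|\M(f,g)\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2}$ whenever $a_1<p_1\le\infty$ and $a_2<p_2\le\infty$.
\end{prop}

\begin{proof}
If $p_1$ or $p_2$ is infinite, apply Lemma~\ref{rot}. Otherwise fix $q_i$ with $a_i<q_i<p_i$. For a function $u\ge0$ write
\[
[u]=\int_{\Ha}\min\{1,u\}.
\]
This quantity is countably subadditive. Since $a\le1$, it is at most $\|u\|_1$ and at most $\|u\|_a^a$.

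\smallskip
\noindent\textit{Step 1: decay at one scale.}
We claim that there is $\gamma>0$ such that, if $f,g\in\mathcal B$ take values in $\{0\}\cup[1,\infty)$, then
\begin{equation}\label{decay}
\big[\M_{2^\ell E}(\Delta_{2^{\ell-j}}f,\Delta_{2^{\ell-k}}g)\big]\lesssim2^{-\gamma(j+k)}\Big(\int f^{q_1}+\int g^{q_2}\Big),\qquad\ell\in\Z,\ \ j,k\ge0.
\end{equation}
By scaling we may take $\ell=0$. Let $J=\int f^{q_1}+\int g^{q_2}$ and $N=2^{(j+k)/10}$. Split $f=f'+f''$ with $f'=f\chi_{\{f\le N\}}$, and split $g$ likewise. By bilinearity it suffices to treat the pairs $(f',g')$, $(f'',g)$ and $(f',g'')$.

Since $\|f'\|_2^2,\|g'\|_2^2\le NJ$, Proposition~\ref{local}(i) shows that the first pair contributes $O(N^{-2}\cdot NJ)$. Since $\|f''\|_{a_1}^{a_1}\le N^{a_1-q_1}J$ and $\|g\|_{a_2}^{a_2}\le J$, the hypothesis \eqref{hyp} shows that the second pair contributes $O(N^{-(q_1-a_1)a/a_1}J)$. In the same way the third contributes $O(N^{-(q_2-a_2)a/a_2}J)$. This proves \eqref{decay}.

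\smallskip
\noindent\textit{Step 2: a level set estimate.}
We show that there is a constant $C_0$ such that, for all non-negative $f,g\in\mathcal B$,
\begin{equation}\label{level}
|\{\M(f,g)>C_0\}|\lesssim I:=\int_{\{f>1\}}f^{q_1}+\int_{\{g>1\}}g^{q_2}.
\end{equation}
Let $f^*=f\chi_{\{f>1\}}$, $g^*=g\chi_{\{g>1\}}$ and $\Omega=\{M_{\mathrm{HL}}(f^*+g^*)>1\}$. The set $\Omega$ is open and bounded, $|\Omega|\lesssim I$, and $f^*=g^*=0$ almost everywhere outside $\Omega$. Let $\rho(x)$ be the distance from $x$ to $\Omega^c$. For $m\in\Z$, let $f_m$ and $g_m$ be the restrictions of $f^*$ and $g^*$ to $\{2^{m+1}\le\rho<2^{m+2}\}$. Define
\[
b_1=\sum_m\Delta_{2^m}f_m,\qquad b_2=\sum_m\Delta_{2^m}g_m .
\]

Both $f_m$ and $P_{2^m}f_m$ vanish outside $W_m=\{2^m<\rho<5\cdot2^m\}$, and no point lies in more than three of the sets $W_m$. If $x\in W_m$, then $B(x,2^m)\subset B(x',6\cdot2^m)$ for some $x'\notin\Omega$, so $P_{2^m}f_m(x)\le6^Q$. The same holds for $g_m$. Now $f-b_1=(f-f^*)+\sum_mP_{2^m}f_m$ almost everywhere, and similarly for $g$. Therefore $b_1,b_2\in\mathcal B$ and
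\[
\|f-b_1\|_\infty+\|g-b_2\|_\infty\lesssim1,\qquad\|b_1\|_{q_1}^{q_1}+\|b_2\|_{q_2}^{q_2}\lesssim I .
\]
By bilinearity and \eqref{bounded},
\begin{equation}\label{split}
\M(f,g)\lesssim1+\Lambda b_1+\Lambda b_2+\M(b_1,b_2)\quad\text{almost everywhere.}
\end{equation}
By Lemma~\ref{rot}, the sets $\{\Lambda b_1>1\}$ and $\{\Lambda b_2>1\}$ have measure $O(I)$.

Let $x\notin\Omega$ and $r\in2^\ell E$. Then $\rho(x\cdot rw)\le2^{\ell+1}$ for $|w|\le1$, so only the terms with $m\le\ell$ contribute to $\Sp_r(b_1,b_2)(x)$. We bound the supremum in $\ell$ by a sum and apply \eqref{decay}:
\begin{align*}
|\{x\notin\Omega:\M(b_1,b_2)(x)>1\}|
&\le\sum_{j,k\ge0}\sum_{\ell\in\Z}\big[\M_{2^\ell E}(\Delta_{2^{\ell-j}}f_{\ell-j},\Delta_{2^{\ell-k}}g_{\ell-k})\big]\\
&\lesssim\sum_{j,k\ge0}2^{-\gamma(j+k)}\sum_{\ell\in\Z}\Big(\int f_{\ell-j}^{q_1}+\int g_{\ell-k}^{q_2}\Big)\lesssim I .
\end{align*}
The last step holds because the $f_m$ live on disjoint sets, as do the $g_m$. Together with $|\Omega|\lesssim I$ and \eqref{split}, this proves \eqref{level}.

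\smallskip
\noindent\textit{Step 3: integration.}
Normalize $\|f\|_{p_1}=\|g\|_{p_2}=1$. Apply \eqref{level} to $s^{-1/p_1}f$ and $s^{-1/p_2}g$, and integrate over $s>0$:
\begin{align*}
C_0^{-p}\|\M(f,g)\|_p^p&=\int_0^\infty|\{\M(f,g)>C_0s^{1/p}\}|\,ds\\
&\lesssim\int f^{q_1}\int_0^{f^{p_1}}s^{-q_1/p_1}\,ds\,dx+\int g^{q_2}\int_0^{g^{p_2}}s^{-q_2/p_2}\,ds\,dx .
\end{align*}
The right side equals $\frac{p_1}{p_1-q_1}+\frac{p_2}{p_2-q_2}$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}]
Let $m_i=\min\{p_i,2\}$. Then $\frac1{m_1}+\frac1{m_2}<2-\frac1{2n}$. Indeed, this is the hypothesis if $p_1,p_2\le2$, and otherwise the left side is less than $\frac32$. So we can choose $a_i\in(1,m_i)$ with $\frac1{a_1}+\frac1{a_2}<2-\frac1{2n}$. Proposition~\ref{local}(ii) gives \eqref{hyp} for $E=[1,2]$, and Proposition~\ref{global} gives the theorem.
\end{proof}

\section{Lacunary maximal function}

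\begin{proof}[Proof of Theorem~\ref{lac}]
By Theorem~\ref{single}, the hypothesis \eqref{hyp} holds for $E=\{1\}$ and $a_1=a_2=1$. Apply Proposition~\ref{global}.
\end{proof}

The corner $p_1=p_2=1$ of Theorem~\ref{single} does not survive the supremum over dyadic radii. Lee, Li, Wen and Wu \cite{LLWW} have shown that $\Ml$ does not even map $H^1(\Ha)\times H^1(\Ha)$ to $L^{1/2,\infty}(\Ha)$.

\section{Sharpness}

We take the usual Euclidean example, a ball (compare \cite{JL}), and stretch it in the central direction.

\begin{proof}[Proof of Proposition~\ref{sharp}]
We may assume $p<\infty$. For $L>1$, let $f=g$ be the indicator function of $V=\{(z,t):|z|\le1,\ |t|\le2L\}$. Let $x=(z,t)$ with $1\le|z|\le L$ and $|t|\le L$, and put $r=\sqrt2|z|$. The points $(w_1,w_2)\in S^{4n-1}$ within distance $1/r$ of $-(z,z)/r$ form a cap of measure $\gtrsim|z|^{1-4n}$. On this cap $|z+rw_i|\le1$, and so
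\[
x\cdot rw_i=\big(z+rw_i,\ t+\tfrac12\omega(z,z+rw_i)\big)\in V,\qquad i=1,2 .
\]
Thus $\Mf(f,g)(x)\gtrsim|z|^{1-4n}$, and \eqref{eq:full} implies
\[
L\int_{1\le|z|\le L}|z|^{-(4n-1)p}\,dz\lesssim|V|\lesssim L .
\]
Letting $L\to\infty$ forces $(4n-1)p>2n$, which is the assertion.
\end{proof}

\end{document}
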